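\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}

\title{A short proof of spanning tree universality in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Montgomery's theorem that, if $C$ is large in terms of $\Delta$, then $G(n,C\log n/n)$ almost surely contains all $n$-vertex trees of maximum degree at most $\Delta$ at once. The main step embeds an arbitrary bounded degree tree of suitable size so that the unused vertices fall inside a set of size $O(n/\log n)$ chosen in advance.
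\end{abstract}

\section{Introduction}\label{intro}

Erd\H{o}s and R\'enyi~\cite{ER} showed that the binomial random graph $G(n,p)$ becomes connected, and so first has a spanning tree, when $p$ is around $\log n/n$. P\'osa~\cite{Posa} proved that a constant multiple of this probability is enough for a Hamilton cycle, and hence for a spanning path. Kahn (see~\cite{KLW}) conjectured that the same holds for any given spanning tree of bounded degree. One can ask for more, namely that the random graph is \emph{universal} for these trees, meaning that it contains all of them at the same time.

Alon, Krivelevich and Sudakov~\cite{AKS} proved universality for bounded degree trees with $(1-\varepsilon)n$ vertices, for which some $p=O(1/n)$ suffices. For spanning trees, Krivelevich~\cite{Kriv} embedded any one tree when $p=n^{-1+\varepsilon}$, while universality was obtained at larger probabilities by Johannsen, Krivelevich and Samotij~\cite{JKS} and by Ferber, Nenadov and Peter~\cite{FNP}. Montgomery~\cite{Mont} then proved Kahn's conjecture in its universal form.

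\begin{theorem}[Montgomery]\label{main}
For each $\Delta>0$ there exists $C>0$ such that, almost surely, every $n$-vertex tree of maximum degree at most $\Delta$ has a copy in $G(n,C\log n/n)$.
\end{theorem}

The statement for a single tree now follows from the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}. Theorem~\ref{main} does not, since there are exponentially many trees and each is absent with probability at least $n^{-O(1)}$. Campos, Morris, Morris and Riordan~\cite{CMMR} recently made a union bound over all trees work by using a container theorem of Campos and Cheng~\cite{CC}, but their result is for $p\geq n^{-1+\varepsilon}$.

The difficulty in Theorem~\ref{main} is one of scale. The standard methods for embedding trees in this random graph need $\Theta(n\log\log n/\log n)$ spare vertices. If the tree has enough leaves, then the spare vertices can be attached as leaves at the end. This is the first of the four cases in~\cite{Mont}. The other three take up most of that paper, and use P\'osa rotation, absorbers and several purpose-built structures. Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ} gave a second proof, which moreover makes $C$ independent of $\Delta$. For trees with many long bare paths they use a \emph{linking system}, a graph that can be partitioned into equally long paths joining two sets of terminals in any prescribed order (see also~\cite{HMMP}). The paths must have length $O(\log n/\log\log n)$, which is best possible, and achieving this is one of the main results of~\cite{CLZ}. Their linking theorem, combined with the first case of~\cite{Mont}, is the simplest earlier route to Theorem~\ref{main} that we know.

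In this paper, we change the scale. We show that, whatever the shape of the tree, the spare vertices can be confined to a set of size $\Theta(n/\log n)$ chosen in advance (Lemma~\ref{vortex}). It is then enough for the tree to have $\Theta(n/\log n)$ leaves, or $\Theta(n/\log n)$ bare paths of length $\Theta(\log n)$, and every tree has one or the other. Linking systems with paths of this greater length can be found in under a page. The resulting proof takes for granted only Hall's theorem and the inequalities of Markov and Chernoff. It gives $C=(2\Delta)^{50}$ for integers $\Delta\geq 2$, so it does not recover the absolute constant of~\cite{CLZ}.

The new step is Lemma~\ref{vortex}. Montgomery~\cite[Section~7]{Mont} also drives the spare vertices into smaller and smaller sets, but he does so with Hamilton cycles, and only for trees with many long bare paths. We use instead a sharpened form of the covering lemma that is needed in any case for trees with many leaves. Our other tools are versions of known ones. We prove each of them, and give its source where it appears.

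\subsection{Notation}

We may assume that $\Delta\geq 2$ is an integer. It is fixed throughout, and we set
\[
\beta=2\Delta\geq 4.
\]
\emph{All our trees are rooted and have maximum degree at most $\Delta$.} A \emph{leaf} is a vertex with no children, and a \emph{bare path} is a path descending away from the root in which each vertex but the last has exactly one child. Each vertex counts as its own ancestor and descendant. The \emph{branch} at a vertex $t$ is the subtree of descendants of $t$, rooted at $t$.

For a graph $G$ we write $|G|=|V(G)|$. For $U\subset V(G)$, the set $N(U)$ consists of all vertices with a neighbour in $U$, and may intersect $U$. We call $G$ \emph{$m$-joined} if any two disjoint sets of $m$ vertices have an edge between them. An event holds \emph{almost surely} if its probability tends to $1$ as $n\to\infty$, and we always take $n$ to be large. Logarithms are natural unless a base is shown, and $G(n,p)$ has vertex set $[n]=\{1,\ldots,n\}$.

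\section{Outline of the proof of Theorem~\ref{main}}\label{outline}

We use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. We set aside a set $R$ of $w$ vertices, where $w$ is a small multiple of $n/\log n$, and let $r=w/4$. Given a tree $T$, we take a branch $T_1$ holding a small constant proportion of its vertices, and prepare an embedding of $T_1$ that can be completed using \emph{any} $r$ vertices of $R$. We then embed the rest of $T$ so that exactly $r$ vertices are left over, all in $R$.

\subsection{The two cases for $T_1$}

Along with $R$, we find sets $X$, $Y$ and $M$ such that, for each set $U$ of $r$ vertices in $R$, there are perfect matchings from $M\cup U$ to $X$ and to $Y$. If $T_1$ has many leaves (Case~A), then we cover $X$ with parents of leaves, and the first matching supplies the leaves. Otherwise (Case~B), $T_1$ has $w$ long bare paths. The two matchings give $w$ paths of length two from $X$ to $Y$ that cover $M\cup U$, and we make each of these a part of one bare path. We cannot control how they pair $X$ with $Y$, so we correct the pairing with a linking system, found in Section~\ref{seclink}.

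\subsection{The rest of the tree}

The number of spare vertices needed to grow a tree in an $m$-joined graph is proportional to $m$. The whole random graph is $m$-joined only for $m=\Omega(n\log\log n/\log n)$. However, if $\varepsilon>0$ is fixed and $C$ is large, then any fixed set $V$ of at least $w$ vertices is likely to induce an $\varepsilon|V|$-joined graph. We therefore use layers $A_h,A_{h-1},\ldots,A_0$ whose sizes fall geometrically from $\Theta(n)$ to $\Theta(w)$, with $A_0\subset R$. Each step embeds one piece of the tree, using all that remains of one layer and a part of the next. The lemma that carries out a step is proved in Section~\ref{seccover}, and it is iterated in Section~\ref{secvortex}. We complete the proof in Section~\ref{secproof}.

\section{Preliminaries}\label{prelims}

\subsection{Branches, leaves and bare paths}

We need two facts about trees. The second is a form of an observation of Krivelevich~\cite{Kriv}.

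\begin{prop}\label{branch}
If $T$ is a tree, $Q\subset V(T)$ and $1\leq a\leq |Q|$, then some branch of $T$ contains at least $a$ and at most $\beta a$ vertices of $Q$.
\end{prop}
\begin{proof}
Take a minimal branch with at least $a$ vertices of $Q$. The branch at each child of its root has fewer than $a$, so it has at most $\Delta a+1\leq\beta a$.
\end{proof}

\begin{prop}\label{bare}
For each $\lambda\in\mathbb{N}$, a tree $T$ with $a$ leaves contains at least $|T|/\lambda-2a$ disjoint bare paths with $\lambda$ vertices each.
\end{prop}
\begin{proof}
Fewer than $a$ vertices have two or more children. Deleting the edges from these vertices to their children partitions $T$ into at most $2a$ bare paths, as each part ends at such a vertex or at a leaf. Cut each part into paths with $\lambda$ vertices, discarding fewer than $\lambda$ vertices from it.
\end{proof}

\subsection{Expansion and matchings}

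Our embeddings draw new vertices from sets of the following kind.

\begin{defn}
Let $m\geq d\geq\beta^6$ be integers. A set $A\subset V(G)$ is a \emph{$(d,m)$-pool} in $G$ if $G$ is $m$-joined and $|N(U)\cap A|\geq 2d|U|$ for every $U\subset V(G)$ with $|U|\leq m$.
\end{defn}

A pool remains a pool if we enlarge it, add edges to $G$, or delete vertices outside it. The next two propositions are standard (compare~\cite[Section~3]{Mont}). Together they produce the `matchmaker sets' used by Glebov, Johannsen and Krivelevich~\cite{Glebov} and in~\cite{Mont}.

\begin{prop}\label{clean}
Let $m\geq d\geq\beta^6$ be integers, let $G$ be $m$-joined, and let $W_1,W_2,W_3\subset V(G)$ be sets, possibly equal, of size at least $5dm$. Then there is a set $D$ of at most $3m$ vertices such that each $W_j\setminus D$ is a $(d,m)$-pool in $G-D$.
\end{prop}
\begin{proof}
Begin with $D_1=D_2=D_3=\emptyset$, and write $D$ for their union. While there are $j\in[3]$ and $U\subset V(G)\setminus D$ with $|U|\leq m$ and $|N(U)\cap(W_j\setminus D)|<2d|U|$, add $U$ to $D_j$. At all times, $D_j$ has at most $2d|D_j|$ neighbours in $W_j\setminus D$. Suppose that some $D_j$ reaches size at least $m$. When this first happens, $|D_j|\leq 2m$ and $|D|\leq 4m$, so at least $5dm-4m-4dm\geq m$ vertices of $W_j\setminus D$ have no neighbour in $D_j$. This is impossible in an $m$-joined graph. Thus the process stops with $|D|\leq 3m$.
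\end{proof}

\begin{prop}\label{match}
Any two disjoint $(d,m)$-pools $A,A'$ of equal size in a graph have a perfect matching between them.
\end{prop}
\begin{proof}
If not, then Hall's theorem gives $U\subset A$ and $U'\subset A'$ with no edge between them and $|U|+|U'|>|A|$. One of them, say $U$, has fewer than $m$ vertices. Then $U$ has at least $|U|$ neighbours in $A'$, all outside $U'$, so $|U|+|U'|\leq|A'|$, a contradiction.
\end{proof}

We find pools in the random graph using the following estimates.

\begin{prop}\label{random}
Let $G=G(n,p)$, and fix $V,A\subset[n]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\rho\geq1$, $|V|\leq\rho m$ and $pm\geq3\log(e\rho)$, then $G[V]$ is $m$-joined with probability at least $1-e^{-m}$.
\item If $p|A|\geq100\log n$, then almost surely $|N(U)\cap A|\geq\min\{|U|\log n,|A|/16\}$ for all $U\subset[n]$.
\end{enumerate}
\end{prop}
\begin{proof}
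The probability of failure in (i) is at most $\binom{|V|}{m}^2(1-p)^{m^2}\leq(e\rho)^{2m}e^{-pm^2}\leq e^{-m}$.

For (ii), first let $U$ have size $u$, where $1\leq u\leq1/p$. There are at least $|A|/2$ vertices in $A\setminus U$, and they lie in $N(U)$ independently, each with probability at least $pu/2$. By Chernoff's inequality,
\[
\P\big(|N(U)\cap A|<pu|A|/8\big)\leq e^{-pu|A|/32}\leq n^{-3u}.
\]
Hence, almost surely, every such $U$ has at least $pu|A|/8\geq u\log n$ neighbours in $A$. Any larger set has a subset of size $\lfloor1/p\rfloor\geq1/(2p)$, and therefore at least $|A|/16$ neighbours in $A$.
\end{proof}

\subsection{Extending embeddings}\label{secextend}

We grow trees by the method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Haxell}, with the additions of Glebov, Johannsen and Krivelevich~\cite{Glebov} that allow steps to be undone and paths to be inserted (see also~\cite{DKN}). It is convenient to phrase the invariant in terms of arcs, in the manner of Feldman, Friedman and Pippenger~\cite{FFP}, since any arc may then be deleted.

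Fix a $(d,m)$-pool $A$ in a graph $G$. An \emph{arc} is an edge of $G$ directed from a \emph{tail} in $V(G)$ to a \emph{head} in $A$. Let $F$ be a set of arcs with distinct heads. A vertex is \emph{free} if it lies in $A$ and is not the head of an arc in $F$. Writing $A_F$ for the set of free vertices, and $\mathrm{out}_F(U)$ for the number of arcs in $F$ with tail in $U$, let
\[
\sigma_F(U)=|N(U)\cap A_F|+\mathrm{out}_F(U)-2d|U|.
\]
We call $F$ \emph{good} if $\sigma_F(U)\geq0$ whenever $|U|\leq m$. As $A$ is a pool, the empty set is good.

\begin{lemma}\label{arcs}
Let $F$ be good.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every subset of $F$ is good.
\item If $|A_F|\geq(4d+3)m$ and $\mathrm{out}_F(\{u\})<2d$, then some arc from $u$ to a free vertex can be added to $F$ so that it stays good.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding an arc from $u$ to a free vertex $a$ lowers $\sigma_F(U)$ by $1$ if $u\notin U$ and $a\in N(U)$, and otherwise does not change it. Deleting an arc therefore never lowers $\sigma_F(U)$, which proves (i).

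For (ii), note that if $m\leq|U|\leq2m$, then $|N(U)\cap A_F|>|A_F|-3m\geq2d|U|$, as $G$ is $m$-joined, and so $\sigma_F(U)>0$. Call $U$ \emph{tight} if $|U|<m$ and $\sigma_F(U)=0$. The function $\sigma_F$ is submodular, so tight sets $U$ and $U'$ satisfy
\[
\sigma_F(U\cup U')\leq\sigma_F(U)+\sigma_F(U')-\sigma_F(U\cap U')\leq0.
\]
It follows that $|U\cup U'|<m$, and that $U\cup U'$ is tight. Hence the union $U^*$ of all the tight sets not containing $u$ is tight. As $\sigma_F(U^*\cup\{u\})\geq0=\sigma_F(U^*)$ and $\mathrm{out}_F(\{u\})<2d$, the vertex $u$ has a free neighbour $a\notin N(U^*)$. Adding the arc from $u$ to $a$ lowers $\sigma_F$ on no tight set, so $F$ stays good.
\end{proof}

\begin{lemma}\label{connect}
Let $F$ be good, with $|A_F|\geq5dm$ and with at most $d$ arcs leaving each vertex. Let $1\leq k\leq m$, and let $P,P'\subset V(G)\setminus A_F$ be disjoint sets of size at least $m/d^k$. Then there is a path of length $2k+1$ from $P$ to $P'$ whose interior vertices are free, and a set $F'$ of $2k$ arcs along this path whose heads are its interior vertices, such that $F\cup F'$ is good.
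\end{lemma}
\begin{proof}
Choose $P_0\subset P$ of size $\lceil m/d^k\rceil$. For $i=1,\ldots,k$, use Lemma~\ref{arcs}(ii) to add $\lceil m/d^{k-i}\rceil$ arcs with tails in $P_{i-1}$, at most $d$ from each vertex, and let $P_i$ be the set of their heads. Then build $P'_0,\ldots,P'_k$ from $P'$ in the same way. All these sets are disjoint, and at most $2(2m+k)\leq6m$ arcs are added, so the conditions of Lemma~\ref{arcs}(ii) hold throughout. As $|P_k|=|P'_k|=m$, some edge joins $P_k$ to $P'_k$. Following the new arcs backwards from both its ends gives the path and $F'$, and $F\cup F'$ is good by Lemma~\ref{arcs}(i).
\end{proof}

A \emph{good embedding} of a subforest $S$ of a tree is an embedding $\varphi$ of $S$ into $G$, together with a good set $F$ of arcs which lie along edges of $\varphi(S)$ and whose heads are exactly the vertices of $\varphi(S)$ in $A$. The free vertices are then the unused vertices of $A$, and at most $\Delta\leq d$ arcs leave each vertex. While at least $5dm$ vertices are free, Lemma~\ref{connect} is available, and Lemma~\ref{arcs}(ii) lets us extend a good embedding by placing in $A$ a new child of any embedded vertex. We call the latter a \emph{routine step}. Placing a new vertex outside $A$ also keeps an embedding good, with $F$ unchanged.

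\section{Covering a vertex set with a tree}\label{seccover}

We now embed a tree so that a given set $X$ is covered by the image of a given set $Q$, with all other non-root vertices placed in a pool. A result of this type is due to Glebov, Johannsen and Krivelevich (see~\cite{Glebov}), and the second part of our proof follows Montgomery's proof of it~\cite[Section~4]{Mont}. The version there needs $|Q|\geq9|X|$ and $d\geq\log n/\log\log n$. For our iteration it matters that $d$ can be constant and that $|Q|\geq|X|+O(m)$ suffices, as this allows $X$ to be much larger than the pool.

We first cover all but $m$ vertices of $X$ greedily. The others are reached in stages, along paths that get longer as the uncovered vertices get fewer.

\begin{lemma}\label{cover}
Let $A$ be a $(d,m)$-pool in $G$, let $X\subset V(G)\setminus A$ and $v\in V(G)\setminus(A\cup X)$, and set $x=\min\{|X|,m\}+m/d$. Let $T$ be a tree, and $Q$ a set of its non-root vertices, with
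\[
|Q|\geq|X|+\beta^{14}x\qquad\text{and}\qquad|T|\leq|X|+|A|-6dm.
\]
Then there is an embedding $\varphi$ of $T$ into $G[A\cup X\cup\{v\}]$ which sends the root to $v$ and satisfies $X\subset\varphi(Q)$.
\end{lemma}
\begin{proof}
Note that $1\leq x\leq2m$. For $j\geq0$, let $x_j=x/d^j$ and $a_j=\beta^{12-2j}x$. We place the root at $v$, take $F=\emptyset$, and grow a good embedding $(\varphi,F)$ in which only vertices of $Q$ are placed in $X$. We say that we are at \emph{stage $j$} if at most $x_j$ vertices of $X$ are uncovered, and the vertices not yet embedded form a branch $T_j$ containing at least $a_j$ vertices of $Q$.

\smallskip
\textbf{Reaching stage $0$.} By Proposition~\ref{branch}, some branch $T_0$ contains between $a_0$ and $\beta a_0$ vertices of $Q$. At least $|X|+\Delta x$ vertices of $Q$ lie outside it. Embed the vertices outside $T_0$, parents before children. Place a vertex of $Q$ at an uncovered vertex of $X$ if the image of its parent has such a neighbour, and otherwise call it \emph{wasted}. Use routine steps for wasted vertices and for vertices outside $Q$.

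Consider any moment at which at least $m$ vertices of $X$ are uncovered. Then $x\geq m$. There is no edge between these uncovered vertices and the images of the parents of wasted vertices, so fewer than $\Delta m\leq\Delta x$ vertices have been wasted. This has two consequences. First, we cannot yet have embedded all the vertices of $Q$ outside $T_0$, since at least $|X|$ of them would then lie in $X$. Second, at most $|T|-|Q|+\Delta x\leq|T|-|X|$ vertices of $A$ have been used.

At any moment when fewer than $m$ vertices of $X$ are uncovered, at most $|T|-|X|+m$ vertices of $A$ have been used. Thus, here and in the rest of the proof, at least $5dm$ vertices are always free. The greedy process can therefore be completed. By the first consequence, it leaves at most $\min\{|X|,m\}\leq x_0$ vertices of $X$ uncovered.

\smallskip
\textbf{From stage $j$ to stage $j+1$.} Suppose that we are at stage $j$ and $x_j\geq1$. Let $k=j+2$. Then $x_{j+1}\geq m/d^k$, and $k\leq m$ since $d^j\leq2m$ and $m\geq d$. As $a_{j+1}\geq x_j\geq1$, Proposition~\ref{branch} gives a branch $T_{j+1}$ of $T_j$ containing between $a_{j+1}$ and $\beta a_{j+1}\leq a_j/2$ vertices of $Q$. So at least $a_j/2$ vertices of $Q$ lie in $T_j$ but not in $T_{j+1}$. A ball of radius $4k+2$ in $T$ has at most $\beta^{4k+2}$ vertices, so among them we can greedily choose at least
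\[
\frac{a_j}{2\beta^{4k+2}}=\frac{\beta^{2-6j}x}{2}\geq8x_j
\]
vertices at pairwise distances greater than $4k+2$. At most one of these is within distance $2k$ of the root of $T_j$. Discard it, and let $Q_j$ be the set of the others, so that $|Q_j|\geq2x_j$. For $q\in Q_j$, let $q^*$ be the ancestor of $q$ at distance $2k+1$. The vertices $q^*$ are distinct and lie in $T_j$.

Take the vertices $q\in Q_j$ in order of non-decreasing depth. At the turn of $q$, use routine steps to embed those ancestors of $q^*$ that are not yet embedded. No other vertex of the path from $q^*$ to $q$ has been embedded, for it would be an ancestor of an earlier $q'\in Q_j$, and so within distance $2k$ of both $q$ and $q'$. If the good embedding can be extended to this path, by only adding arcs to $F$, so that the interior of the path lies in $A$ and $q$ lies in $X$, then extend it in this way. Otherwise, say that $q$ \emph{fails}, and move on.

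Suppose that more than $x_{j+1}$ vertices of $X$ are uncovered after the last turn. At most $x_j$ vertices of $Q_j$ were placed in $X$, so at least $x_j\geq m/d^k$ failed. Apply Lemma~\ref{connect}, with $P=\{\varphi(q^*):q\text{ failed}\}$ and with $P'$ the set of uncovered vertices of $X$. For some failed $q$, this gives a path of length $2k+1$ from $\varphi(q^*)$ to $P'$, together with a set $F'$ of arcs. Let $F_q\subset F$ be the set of arcs at the time $q$ failed. At that time, the interior of the path was free and its last vertex was uncovered. Moreover, $F_q\cup F'$ is good by Lemma~\ref{arcs}(i). Hence $q$ did not fail, a contradiction.

So at most $x_{j+1}$ vertices of $X$ are uncovered. Embedding the remaining vertices outside $T_{j+1}$ by routine steps brings us to stage $j+1$.

\smallskip
Eventually we reach a stage $j$ with $x_j<1$. Then $X\subset\varphi(Q)$, and we embed $T_j$ by routine steps.
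\end{proof}

\section{Confining the unused vertices to a small set}\label{secvortex}

In this section, we apply Lemma~\ref{cover} repeatedly, with the unused part of each pool becoming the set to be covered at the next step. This follows the pattern of iterative absorption (see~\cite{BGKLMO}), from which we borrow the word `vortex'.

\begin{defn}
A \emph{vortex} in a graph $G$ is a partition $A_0,\ldots,A_{h+1}$ of $V(G)$ such that the following hold for each $0\leq i\leq h$.
\begin{enumerate}[label=\textbf{V\arabic*}]
\item $A_i$ is a $(\beta^6,m_i)$-pool in $G[A_i\cup A_{i+1}]$, for some $m_i\leq|A_i|/\beta^{15}$.\label{V1}
\item $\sum_{j<i}|A_j|\leq|A_i|/(4\beta)$.\label{V2}
\end{enumerate}
\end{defn}

\begin{lemma}\label{vortex}
Let $A_0,\ldots,A_{h+1}$ be a vortex in $G$, let $r$ be an integer with $|A_0|/4\leq r\leq|A_0|/2$, and let $0\leq i\leq h$. Suppose that
\[
A_0\cup\dots\cup A_i\subset V\subset A_0\cup\dots\cup A_{i+1}\qquad\text{and}\qquad v\in V\cap A_{i+1}.
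\]
Then every tree $T$ with $|V|-r$ vertices has an embedding into $G[V]$, with the root at $v$, such that the $r$ unused vertices of $V$ all lie in $A_0$.
\end{lemma}
\begin{proof}
Let $X=(V\cap A_{i+1})\setminus\{v\}$. By~\ref{V1}, we have $2\beta^{14}m_i\leq|A_i|/2$ and $6\beta^6m_i\leq|A_i|/(4\beta)$. Therefore Lemma~\ref{cover} applies in $G[A_i\cup A_{i+1}]$, with the pool $A_i$, to any tree $S$ and set $Q$ of non-root vertices of $S$ satisfying
\begin{equation}\label{fits}
|Q|\geq|X|+\frac{|A_i|}{2}\qquad\text{and}\qquad|S|\leq|X|+|A_i|-\frac{|A_i|}{4\beta}.
\end{equation}

We use induction on $i$. If $i=0$, then $|T|=|X|+|A_0|-r+1$, so \eqref{fits} holds when $S=T$ and $Q$ consists of all its non-root vertices. The resulting embedding covers $X$, as required.

Let $i\geq1$, and set $s=\sum_{j<i}|A_j|-r$. Then $|T|=|X|+|A_i|+s+1$ and, by~\ref{V2}, $0\leq s\leq|A_i|/(4\beta)-2$. Using Proposition~\ref{branch}, take a branch $T'$ of $T$ with
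\[
|A_i|/(2\beta)\leq|T'|\leq|A_i|/2,
\]
and let $t$ be its root, which is not the root of $T$. Form $S$ from $T$ by deleting $V(T')\setminus\{t\}$, and let $Q$ consist of all vertices of $S$ except $t$ and the root. Then
\[
|Q|=|S|-2=|X|+|A_i|+s-|T'|,
\]
so \eqref{fits} holds. Let $\varphi$ be the embedding of $S$ given by Lemma~\ref{cover}. As $X\subset\varphi(Q)$ and $t\notin Q$, we have $\varphi(t)\in A_i$.

Let $V'$ consist of $\varphi(t)$ and the unused vertices of $V$. Then $A_0\cup\dots\cup A_{i-1}\subset V'\subset A_0\cup\dots\cup A_i$ and $|T'|=|V'|-r$. By induction, $T'$ has an embedding into $G[V']$ with $t$ at $\varphi(t)$ and with all unused vertices in $A_0$. Together with $\varphi$, this is the required embedding of $T$.
\end{proof}

\section{Linking with paths of logarithmic length}\label{seclink}

For Case~B, we need a vertex set that can be split into paths joining two sets of terminals in any order. We first handle one fixed order, using the spread lemma of Frankston, Kahn, Narayanan and Park~\cite{FKNP}, which builds on work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}. For completeness we include a proof, by the argument of Park and Pham~\cite{PP}.

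\begin{lemma}\label{spread}
Let $s\in\mathbb{N}$ and $q>0$, and let $\HH$ be a family of subsets of a finite set $E$, each of size less than $2^s$. Suppose that some random member $S$ of $\HH$ satisfies $\P(U\subset S)\leq q^{|U|}$ for all $U\subset E$. If each element of $E$ is selected independently with probability $p\geq24sq$, then the selected set contains a member of $\HH$ with probability at least $1-1/s$.
\end{lemma}
\begin{proof}
For $i\in[s]$, let $a_i=2^{s-i}$ and $p_i=8q(1+s/a_i)$. As $\sum_ip_i\leq24sq$, we may assume that the selected set contains independent random sets $W_1,\ldots,W_s$, where $W_i$ includes each element independently with probability $p_i$.

Let $\HH_0=\HH$. Given $\HH_{i-1}$, whose members have size less than $2a_i$, consider the inclusion-minimal sets in $\{H\setminus W_i:H\in\HH_{i-1}\}$. Put those of size less than $a_i$ in $\HH_i$, and the others in $\UU_i$.

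Condition on $\HH_{i-1}$. If $U\in\UU_i$, then $Z=W_i\cup U$ contains a member of $\HH_{i-1}$, and by minimality every such member contains $U$. Hence each set $Z$ arises from at most $4^{a_i}$ pairs $(W_i,U)$. Since $\P(W_i=Z\setminus U)\leq p_i^{-|U|}\P(W_i=Z)$ and $|U|\geq a_i$, summing over $Z$ gives
\[
\E\sum_{U\in\UU_i}q^{|U|}\leq4^{a_i}\Big(\frac{q}{p_i}\Big)^{a_i}=2^{-a_i}\Big(1+\frac{s}{a_i}\Big)^{-a_i}\leq\frac{2^{-a_i}}{s}.
\]
By Markov's inequality, $\sum_i\sum_{U\in\UU_i}q^{|U|}<1$ with probability at least $1-1/s$. When this holds, the hypothesis on $S$ shows that some $H\in\HH$ contains no member of any $\UU_i$. By induction on $i$, this $H$ contains a member of each $\HH_i$. As $a_s=1$, we get $\emptyset\in\HH_s$, which means that $W_1\cup\dots\cup W_s$ contains a member of $\HH$.
\end{proof}

To pass from one order to all orders, we join two blocks end to end. This device is due to Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ}.

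\begin{lemma}\label{link}
Let $\ell=\lceil\log n\rceil$, and let $I,X,L\subset[n]$ be disjoint sets with $|I|=|X|=w$ and $|L|=(2\ell-1)w$. If $pw\geq2000$, then $G(n,p)$ almost surely has the following property. For every bijection $\pi:I\to X$, there are disjoint paths of length $2\ell$, one from each $u\in I$ to $\pi(u)$, whose interiors partition $L$.
\end{lemma}
\begin{proof}
Partition $L$ into sets $J$, $Z$ and $Z'$, with $|J|=w$ and $|Z|=|Z'|=z=(\ell-1)w$. Call a bijection $\tau:I\to J$ \emph{realised} if the random graph has disjoint paths of length $\ell$, one from each $u\in I$ to $\tau(u)$, whose interiors partition $Z$. Define realised bijections $J\to X$ in the same way, using $Z'$.

Fix $\tau$. Form such a system of paths in the complete graph by assigning the vertices of $Z$ to the $z$ interior positions uniformly at random, and let $S$ be its edge set. Let $U$ be a set of $j$ edges with $\P(U\subset S)>0$, so that $U$ forms a union of disjoint paths. Suppose that these contain $y$ vertices of $Z$, that $c_0$ of them avoid $I\cup J$, and that $c_2$ of them have both ends in $I\cup J$. Then
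\[
j=y-c_0+c_2,\qquad c_0\leq j,\qquad y\leq2j\qquad\text{and}\qquad c_2\leq j/\ell.
\]
A path of $U$ which meets $I\cup J$ has only one possible position in the system, and any other has at most $2z$. Each choice of positions for the $y$ vertices occurs with probability $(z-y)!/z!\leq(e/z)^y$. As $z^{1/\ell}\leq e$, we obtain
\[
\P(U\subset S)\leq(2z)^{c_0}(e/z)^y=2^{c_0}e^yz^{c_2-j}\leq(2e^3/z)^j\leq(41/z)^j.
\]
Apply Lemma~\ref{spread} with $q=41/z$ and $s=\lceil\log_2n\rceil\leq2(\ell-1)$, noting that $|S|=w\ell<n$ and $24sq\leq2000/w\leq p$. It shows that $\tau$ is realised with probability at least $1-1/s$.

By Markov's inequality, almost surely more than half of the bijections $I\to J$ are realised, and likewise more than half of the bijections $J\to X$. For any $\pi$, there is then some $\tau$ for which both $\tau$ and $\pi\circ\tau^{-1}$ are realised. Joining the two systems at $J$ gives the required paths.
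\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secproof}

We first expose the random graph in two rounds and record four properties. We then show that any graph with these properties contains all the required trees.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C=\beta^{50}$ and $p=C\log n/(2n)$. Let $G_1$ and $G_2$ be independent copies of $G(n,p)$, and let $G=G_1\cup G_2$. It suffices to show that $G$ almost surely contains every $n$-vertex tree of maximum degree at most $\Delta$. Set
\[
m_0=\Big\lfloor\frac{n}{\beta^{40}\log n}\Big\rfloor,\qquad m_i=\beta^{3i}m_0,\qquad w=\beta^{16}m_0,\qquad r=\frac w4,\qquad\ell=\lceil\log n\rceil,
\]
and let $d=\lfloor\sqrt{\log n}\rfloor$ and $m=dm_0$. Note that $pm_0\geq\beta^9$ and $dm\leq n/\beta^{40}$. Let $h$ be the largest integer with $4\beta^{16}m_h\leq n/10$. Let $V_i=[4\beta^{16}m_i]$ for $0\leq i\leq h$, and let $V_{h+1}=[n]$. Then $|V_{i+1}|\leq\beta^{22}m_i$ for each $0\leq i\leq h$.

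\medskip
\textbf{The first round.} By Proposition~\ref{random}(i), almost surely $G_1[V_{i+1}]$ is $m_i$-joined for every $0\leq i\leq h$. As $pm\geq d$ and $\log(en/m)=O(\log\log n)$, almost surely $G_1$ is also $m$-joined. Fix such a graph $G_1$.

Apply Proposition~\ref{clean} to $G_1[V_0]$, with parameters $(\beta^6,m_0)$ and three disjoint sets of size $w/2$. We get a set $D$ of at most $3m_0$ vertices, and three disjoint pools in $G_1[V_0\setminus D]$. As $|V_0\setminus D|\geq4w-3m_0\geq4w-r$, we can enlarge them to disjoint pools $X$, $Y$ and $M$ in this graph, and choose a further disjoint set $R\subset V_0\setminus D$, so that $|X|=|Y|=|R|=w$ and $|M|=w-r$. Proposition~\ref{match} gives the following.
\begin{enumerate}[label=\textbf{P\arabic*},series=props]
\item For every $U\subset R$ with $|U|=r$, the graph $G$ has a perfect matching between $M\cup U$ and $X$, and one between $M\cup U$ and $Y$.\label{P1}
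\end{enumerate}

Next, we choose the layers of the vortex. Start with $A_0=R$ and, for $1\leq i\leq h$, with any set $A_i\subset V_i\setminus V_{i-1}$ of size $\beta^{16}m_i$. For $i=0,\ldots,h-1$ in turn, use Proposition~\ref{clean} to delete at most $3m_i$ vertices from $A_i\cup A_{i+1}$ so that $A_i$ becomes a $(\beta^6,m_i)$-pool in $G_1[A_i\cup A_{i+1}]$. Later deletions do not touch $A_i$, so it remains a pool. Each $A_i$ loses at most $6m_i$ vertices, so at the end
\[
\frac{\beta^{16}m_i}{2}\leq|A_i|\leq\beta^{16}m_i\qquad\text{and}\qquad\sum_{j<i}|A_j|\leq2\beta^{13}m_i\leq\frac{|A_i|}{4\beta}.
\]
Let $A_{h+1}=[n]\setminus(A_0\cup\dots\cup A_h)$. To have a vortex, we now need only that $A_h$ is a $(\beta^6,m_h)$-pool in $G[A_h\cup A_{h+1}]$.

\medskip
\textbf{The second round.} In $[n]\setminus V_h$, choose disjoint sets $W$, $I$, $L$ and $\{v\}$ with $|W|=\lceil n/2\rceil$, $|I|=w$ and $|L|=(2\ell-1)w$. There is room, since $2\ell w\leq n/10$. These sets, as well as $X$, $Y$ and $M$, lie in $A_{h+1}$.

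Now expose $G_2$. As $|A_h|\geq n/\beta^7$, Proposition~\ref{random}(ii) applies to both $A_h$ and $W$. We have $2\beta^6m_h\leq|A_h|/16$, $2dm\leq|W|/16$ and $2\beta^6\leq2d\leq\log n$, so the first two of the following properties hold almost surely. The third holds almost surely as $pw\geq2000$.
\begin{enumerate}[resume*=props]
\item $A_0,\ldots,A_{h+1}$ is a vortex in $G$, with $A_0\subset R$ and $|A_0|/4\leq r\leq|A_0|/2$.\label{P2}
\item $W$ is a $(d,m)$-pool in $G$.\label{P3}
\item The sets $I$, $X$ and $L$ have the property in Lemma~\ref{link}.\label{P4}
\end{enumerate}

\textbf{Splitting the tree.} Fix a graph $G$ satisfying \ref{P1}--\ref{P4}, and let $T$ be any tree with $n$ vertices and maximum degree at most $\Delta$. By Proposition~\ref{branch}, it has a branch $T_1$ with $n/(10\beta)\leq|T_1|\leq n/10$. Let $t$ be the root of $T_1$, and let $T_2$ be the tree obtained from $T$ by deleting $V(T_1)\setminus\{t\}$, rooted anew at $t$. We will find a set $S\subset A_{h+1}$, with $v\in S$ and $|S|=|T_1|-r$, which has the following property.
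\begin{enumerate}[resume*=props]
\item For every $U\subset R$ with $|U|=r$, there is an embedding of $T_1$ into $G[S\cup U]$ with $t$ at $v$.\label{P5}
\end{enumerate}

This will finish the proof. Indeed, the set $V=([n]\setminus S)\cup\{v\}$ has $|T_2|+r$ vertices. By~\ref{P2} and Lemma~\ref{vortex} with $i=h$, we can embed $T_2$ into $G[V]$, with $t$ at $v$, so that the set $U$ of $r$ unused vertices lies in $R$. Then~\ref{P5} completes a copy of $T$. It remains to find $S$.

\medskip
\textbf{Case A: $T_1$ has at least $\beta^{16}w$ leaves.} Let $Q$ be the set of parents of leaves of $T_1$, with $t$ excluded. We apply Lemma~\ref{cover} to $T_1$, $Q$ and $X$, with the pool $W$ from~\ref{P3}. Its conditions hold because $x\leq w+m_0\leq2w$, while
\[
|Q|\geq\beta^{16}w/\Delta-1\geq\beta^{15}w\geq|X|+\beta^{14}x\qquad\text{and}\qquad|T_1|\leq n/10\leq|W|-6dm.
\]
We obtain a copy of $T_1$ in $G[W\cup X\cup\{v\}]$, with $t$ at $v$, in which each vertex of $X$ is the parent of a leaf. Remove one such leaf for each vertex of $X$, and let $S$ consist of $M$ and the remaining vertices of the copy. Then $|S|=|T_1|-w+|M|=|T_1|-r$. Given $U$, the matching between $X$ and $M\cup U$ from~\ref{P1} replaces the removed leaves, so~\ref{P5} holds.

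\medskip
\textbf{Case B: $T_1$ has fewer than $\beta^{16}w$ leaves.} We have $|T_1|/(4\ell+4)\geq n/(50\beta\log n)\geq\beta^{20}w$. By Proposition~\ref{bare}, $T_1$ therefore contains disjoint bare paths $P_1,\ldots,P_w$, each of length $4\ell+3$. Divide each $P_j$ into an upper part of length $2\ell+1$ and a lower part of length $2\ell+2$, which share one vertex. Write $I=\{u_1,\ldots,u_w\}$ and $Y=\{y_1,\ldots,y_w\}$.

Using the pool $W$, we build a good embedding of all of $T_1$ except the interiors of the lower parts. Place $t$ at $v$ and work downwards. As soon as the first vertex of a path $P_j$ has been embedded, use Lemma~\ref{connect} with $k=\ell$ to embed its upper part so that it ends at $u_j$. This is possible since $m/d^\ell\leq1$, so the two sets in that lemma can be single vertices. Then place the last vertex of $P_j$ at $y_j$. All vertices not dealt with in this way are embedded by routine steps. At least $|W|-|T_1|\geq5dm$ vertices are free throughout.

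Let $S$ consist of $L\cup X\cup M$ and the image of this embedding. We omitted $(2\ell+1)w$ vertices of $T_1$, and $|L\cup X\cup M|=(2\ell+1)w-r$, so $|S|=|T_1|-r$. Given $U$, the two matchings from~\ref{P1} form disjoint paths $x_jz_jy_j$, $j\in[w]$, where $\{x_1,\ldots,x_w\}=X$ and $\{z_1,\ldots,z_w\}=M\cup U$. By~\ref{P4}, there are disjoint paths of length $2\ell$, from $u_j$ to $x_j$ for each $j\in[w]$, whose interiors partition $L$. Together, these give disjoint paths of length $2\ell+2$ from $u_j$ to $y_j$, which serve as the lower parts. Thus~\ref{P5} holds in this case too.
\end{proof}

\end{document}
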